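# Symmetry classes for elasticity and curvature tensors in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear elasticity has four symmetry classes in the plane and eight in space. We solve the next case of the problem: elasticity tensors on $\mathbb R^4$ fall into exactly 67 classes. For each class we give a representative group and the number of elastic constants. The same proof yields the 53 classes of real quartic forms in four variables and the 27 classes of curvature tensors of Riemannian four-manifolds. No computer calculation is needed.

## 1. Introduction

### 1.1. Motivation

The first question about a space of tensors is which groups occur as the *full* symmetry group of one of its elements. The answer lists the possible types of anisotropy and indexes the strata of the orbit space. Computing the tensors invariant under each point group does not settle the question, because all these tensors may have further symmetries, in positions that vary from one tensor to another.

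Dimension four is the first dimension beyond the classical theory. It is the natural setting of higher-dimensional crystallography with five-, eight- and twelve-fold rotations. It is also the first dimension in which the Riemann tensor, which is one of the two components of an elasticity tensor, is not determined by a second-order tensor.

*Known classifications.* The results for elasticity are as follows.

| Dimension | Group | Number of classes | Reference |
|---|---|---|---|
| 2 | O(2) | 4 | [6] |
| 3 | O(3) | 8 | [5], second proof in [3] |
| 4 | O(4) | 67 | this paper |

In dimension three the theory goes much further. Ihrig and Golubitsky [7] treated the irreducible representations. Olive and Auffray [9] treated even-order tensor spaces by intersecting the symmetry groups of harmonic components, and Olive [8] extended this to all representations of SO(3) and O(3). To our knowledge, the classes of elasticity tensors had not been determined in any dimension greater than three.

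*The difficulty in dimension four.* The methods above run through the closed subgroups of SO(3) and their intersections. The finite subgroups of O(4) are known [4, 10], but they comprise 46 individual groups and 47 infinite families, so a table of their intersections would be very large. We avoid that list. A few classes come directly from subgroups of SO(3). All the others are symmetry groups of explicit trigonometric polynomials or $3\times3$ matrices. The idea of viewing four-dimensional point groups as isometry groups of a flat torus is taken from Rastanawi and Rote [10].

### 1.2. Organization of the paper

Section 2 states Theorems I, II and III. Section 3 sets up the tools. Sections 4 and 5 determine the non-toroidal and the toroidal classes, and Section 6 completes the proofs. The appendix contains an enumeration of lattices and the count of elastic constants.

## 2. Main results

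### 2.1. The tensor spaces

We consider three spaces of fourth-order tensors on $\mathbb R^4$:

- $\mathrm{Ela}$, the elasticity tensors, with $C_{ijkl}=C_{jikl}=C_{klij}$ (dimension 55);
- $\mathrm{Sym}$, the totally symmetric tensors, or quartic forms (dimension 35);
- $\mathrm{Cur}$, the algebraic curvature tensors (dimension 20).

Symmetrization and the map $C\mapsto C_{ikjl}-C_{iljk}$ give an equivariant isomorphism
$$\mathrm{Ela}\simeq\mathrm{Sym}\oplus\mathrm{Cur}.$$

Since $-I$ acts trivially, we work in $\Gamma=\mathrm O(4)/\{\pm I\}$. Left and right multiplication by unit quaternions give
$$\Gamma=(\mathrm{SO}(3)\times\mathrm{SO}(3))\rtimes\langle s\rangle,\qquad s(a,b)s=(b,a).$$
Here $s$ is quaternion conjugation, which is a hyperplane reflection up to sign.

### 2.2. The symmetry classes

Let $r_\alpha\in\mathrm{SO}(3)$ be the rotation of angle $\alpha$ about $\mathbf k$. Let $\tau_1,\tau_2,\tau_3,q$ be the half-turns about $\mathbf i,\mathbf j,\mathbf k,\mathbf i+\mathbf j$, and put $\tau_0=1$. Up to conjugacy, a closed subgroup of SO(3) is one of the following:

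- *planar*: $1,\mathrm Z_n,\mathrm D_n,\mathrm{SO}(2),\mathrm O(2)$, with main axis $\mathbf k$ and secondary axis $\mathbf i$;
- *exceptional*: the tetrahedral, octahedral and icosahedral groups $\mathcal T,\mathcal O,\mathcal I$, or SO(3).

We take $\mathrm D_2\subset\mathcal T\subset\mathcal O$ and $\mathcal T\subset\mathcal I$. Then $\mathcal T/\mathrm D_2\simeq\mathrm Z_3$ and $\mathcal O/\mathrm D_2\simeq S_3$. The classes form four families.

**First family.** Write $\delta L=\{(a,a):a\in L\}$, and write $L\times_QR$ for a fibre product over a common quotient $Q$. Let $\delta'\mathcal I$ be the graph of the isomorphism $\mathcal I\to q\mathcal Iq^{-1}$ that is the identity on $\mathcal T$. Put $t=(q,q)s$.

*Table 1.*

| Group | Preimage in O(4) | Constants in Ela | Sym | Cur |
|---|---|---|---|---|
| $\Gamma$ | O(4) | 2 | yes | yes |
| $\delta\mathrm{SO}(3)\langle s\rangle$ | $\mathrm O(3)\times\mathrm O(1)$ | 5 | yes | yes |
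| $\delta\mathcal O\langle s\rangle$ | group of a cubic prism | 6 | yes | no |
| $\delta\mathcal T\langle t\rangle$ | $\pm W(A_3)$ | 7 | yes | no |
| $\delta'\mathcal I\langle t\rangle$ | $\pm W(A_4)$ | 3 | yes | no |
| $(\mathcal O\times_{S_3}\mathcal O)\langle s\rangle$ | $W(B_4)$ | 3 | yes | no |
| $(\mathcal T\times_{\mathrm Z_3}\mathcal T)\langle t\rangle$ | $W(D_4)$ | 4 | yes | no |
| $\mathrm{SO}(3)\times\mathrm O(2)$ | normalizer of U(2) | 3 | no | yes |
| $\mathrm{SO}(3)\times\mathrm D_2$ | $\mathrm{SU}(2)\cdot Q_8$ | 4 | no | yes |
| $\mathcal O\times_{S_3}\mathrm D_6$ | order 96 | 4 | yes | no |
| $\mathcal O\times_{S_3}\mathrm D_3$ | order 48 | 5 | yes | no |
| $\mathcal T\times_{\mathrm Z_3}\mathrm Z_3$ | order 24 | 7 | yes | no |

**Second family.** The torus $T=\mathrm{SO}(2)\times\mathrm{SO}(2)$ has normalizer
$$N=(\mathrm O(2)\times\mathrm O(2))\langle s\rangle=T\rtimes\Delta.$$
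Here $\Delta$ is dihedral of order 8. It is generated by $s$ and $\rho=(1,\tau_1)$, and it contains $\iota=(\tau_1,\tau_1)$ and $\kappa=(\tau_1,1)s$.

For a subgroup $\Lambda\subset\mathbb Z^2$, put
$$\Lambda^\perp=\{(r_\alpha,r_\beta):m\alpha+n\beta\in2\pi\mathbb Z\text{ for all }(m,n)\in\Lambda\}.$$
The groups of this family are $\Lambda^\perp\rtimes\Pi$ with $\Pi\subset\Delta$. We use the lattices
$$\Lambda_d=\{(m,n):2m+n\equiv0\bmod d\}\quad(3\le d\le6),$$
$$\Lambda_4'=\langle(1,1),(2,-2)\rangle,\qquad\Lambda_8=\langle(2,2),(2,-2)\rangle.$$

*Table 2.*

| $\Lambda$ | $\Pi$ for Ela | Constants, in order | $\Pi$ for Sym | $\Pi$ for Cur |
|---|---|---|---|---|
| $0$ | $\langle\iota\rangle,\langle s,\iota\rangle,\langle\rho,\iota\rangle,\Delta$ | 7, 6, 5, 4 | $\langle s,\iota\rangle,\Delta$ | all four |
| $\mathbb Z(1,1)$ | $1,\langle s\rangle,\langle\iota\rangle,\langle s,\iota\rangle$ | 15, 14, 11, 10 | $\langle s\rangle,\langle s,\iota\rangle$ | $\langle\iota\rangle,\langle s,\iota\rangle$ |
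| $\mathbb Z(2,2)$ | $\langle\iota\rangle,\langle s,\iota\rangle$ | 8, 7 | $\langle s,\iota\rangle$ | none |
| $\mathbb Z(1,-2)$ | $\langle\iota\rangle$ | 8 | $\langle\iota\rangle$ | none |
| $\Lambda_3$ | $1,\langle s\rangle,\langle\iota\rangle,\langle s,\iota\rangle$ | 19, 16, 13, 11 | all four | none |
| $\Lambda_4$ | $1,\langle\rho\rangle,\langle\iota\rangle,\langle\rho,\iota\rangle$ | 15, 11, 11, 8 | all four | none |
| $\Lambda_4'$ | $1,\langle s\rangle,\langle\iota\rangle,\langle s,\iota\rangle$ | 17, 15, 12, 11 | $\langle s\rangle,\langle s,\iota\rangle$ | none |
| $\Lambda_5$ | $\langle\iota\rangle,\langle\kappa\rangle$ | 9, 5 | both | none |
| $\Lambda_6$ | $\langle\iota\rangle$ | 9 | $\langle\iota\rangle$ | none |
| $\Lambda_8$ | $\langle\iota\rangle,\langle s,\iota\rangle,\langle\rho,\iota\rangle,\Delta$ | 9, 8, 6, 5 | $\langle s,\iota\rangle,\Delta$ | none |

**Third family.** Let $\epsilon:\mathrm O(2)\to\{\pm1\}$ have kernel SO(2). For $J\subset\mathrm O(3)$, written in Schoenflies notation, put
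$$\widehat J=\{(a,b)\in\mathrm{SO}(3)\times\mathrm O(2):\epsilon(b)\,a\in J\}.$$

*Table 3.*

| $J$ | $C_1$ | $C_s$ | $C_{2v}$ | $D_{2h}$ | $C_2$ | $C_i$ | $C_{2h}$ |
|---|---|---|---|---|---|---|---|
| Constants in Ela | 19 | 13 | 9 | 7 | 11 | 13 | 9 |
| Sym and Cur | yes | yes | yes | yes | no | no | no |

**Fourth family.** Put $E=\mathrm D_2\times\mathrm D_2$, and abbreviate $(\tau_i,\tau_j)$ to $ij$. All the groups below occur for both Ela and Sym.

*Table 4.*

| Group | Constants | Cur | Group | Constants | Cur |
|---|---|---|---|---|---|
| $1$ | 55 | yes | $E$ | 10 | yes |
| $\langle11\rangle$ | 31 | yes | $\langle s\rangle$ | 34 | yes |
| $\langle10\rangle$ | 31 | yes | $\langle11,s\rangle$ | 22 | yes |
| $\langle11,22\rangle$ | 19 | yes | $\langle11,22,s\rangle$ | 16 | yes |
| $\langle10,21\rangle$ | 19 | yes | $\langle11,23,s\rangle$ | 13 | yes |
| $\langle10,20\rangle$ | 19 | no | $\langle10,01,s\rangle$ | 13 | no |
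| $\langle10,01\rangle$ | 19 | no | $\langle10,01,22,s\rangle$ | 10 | yes |
| $\langle10,01,22\rangle$ | 13 | yes | $E\langle s\rangle$ | 7 | yes |
| $\langle10,20,01\rangle$ | 13 | no | $\langle\kappa\rangle$ | 16 | no |

**Theorem I.** *Elasticity tensors on $\mathbb R^4$ have exactly 67 symmetry classes under O(4). Tables 1–4 contain one representative of each.*

**Theorem II.** *Real quartic forms in four variables have exactly 53 symmetry classes under O(4), those marked for Sym.*

**Theorem III.** *Algebraic curvature tensors on Euclidean $\mathbb R^4$ have exactly 27 symmetry classes under O(4), those marked for Cur.*

Adding a large positive definite isotropic tensor does not change a symmetry group. Hence all 67 classes occur for positive definite elasticity tensors.

### 2.3. The Cauchy relations

In dimension three, imposing the Cauchy relations (total symmetry) removes no class of elasticity. More generally, Olive and Auffray [9, Theorem I] show that an even-order constitutive tensor space has the classes either of the totally symmetric tensors or of the unrestricted ones.

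Both statements fail in dimension four. The Cauchy relations remove 14 classes. Moreover, let $\omega$ be a 2-form whose self-dual and anti-self-dual parts have distinct nonzero norms. The fourth-order tensor $\omega\otimes I$ has symmetry group conjugate to $T$, which is not in the tables. So the list for Ela lies strictly between the two extreme lists.

## 3. Mathematical framework

### 3.1. Symmetry groups and slices

Let $V$ be an orthogonal representation of $\Gamma$. We write $\Gamma_v$ for the symmetry group of $v$, and $V^\Sigma$ for the subspace fixed by $\Sigma$. A *symmetry class* is the conjugacy class of some $\Gamma_v$. The number of elastic constants of $\Sigma$ is $\dim\mathrm{Ela}^\Sigma$.

The symmetry group of a vector in a direct sum is the intersection of the groups of its components [9, Lemma 4.1]. We combine this with a standard consequence of the slice theorem [2].

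**Lemma 3.1.** *Let $K=\Gamma_{v_0}$, and let $S$ be the normal space to the orbit of $v_0$ at $v_0$. A subgroup $\Sigma\subset K$ is a symmetry group in $V$ if and only if $\Sigma=K_x$ for some $x\in S$.*

*Proof.* The slice theorem gives $\Gamma_{v_0+x}=K_x$ for small $x\in S$. Rescaling $x$ does not change $K_x$, so the condition is sufficient.

Conversely, let $\Sigma=\Gamma_v$, and let $(y_i)$ be a basis of $V^\Sigma$. The maps $\gamma v\mapsto\gamma y_i$ are well defined and continuous on the orbit of $v$. Approximate them by polynomial maps and average over $\Gamma$. This gives equivariant polynomial maps $F_i:V\to V$ whose values at $v$ form a basis of $V^\Sigma$.

The $F_i(v')$ then form a basis for all $v'$ in a dense open subset of $V^\Sigma$. For such $v'$, the group $\Gamma_{v'}$ fixes $V^\Sigma$ pointwise. In particular it fixes $v$, so it equals $\Sigma$.

Let $Z$ be the centralizer of $\Sigma$ and $\mathfrak g$ the Lie algebra of $\Gamma$. Since $V^\Sigma=\mathfrak g^\Sigma v_0\oplus S^\Sigma$, the map
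$$Z\times S^\Sigma\to V^\Sigma,\qquad(\gamma,x)\mapsto\gamma(v_0+x)$$
is a submersion at $(1,0)$. So some $v'$ as above equals $\gamma(v_0+x)$ with $\gamma\in Z$ and $x$ small. Then $K_x=\Sigma$. ∎

### 3.2. Irreducible spaces

Let $\mathbb H^k$ be the space of harmonic tensors of order $k$ on $\mathbb R^3$. Thus $\mathbb H^1=\mathbb R^3$, and $\mathbb H^2$ is the space of traceless symmetric matrices. Put $\mathbb H^{k,l}=\mathbb H^k\otimes\mathbb H^l$, with $s$ exchanging the factors. The decomposition into spherical harmonics and the Singer–Thorpe decomposition [1, Ch. 1] read
$$\mathrm{Sym}=\mathbb H^{2,2}\oplus\mathbb H^{1,1}\oplus\mathbb R,\qquad\mathrm{Cur}=\mathbb H^{2,0}\oplus\mathbb H^{0,2}\oplus\mathbb H^{1,1}\oplus\mathbb R.$$
We ignore the scalar summands when computing symmetry groups.

As an O(2)-module, $\mathbb H^k$ is the space of real trigonometric polynomials $p(x)$ of degree at most $k$. The rotation $r_\alpha$ acts by translation, and $\tau_1$ acts by $p(x)\mapsto(-1)^kp(-x)$.

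### 3.3. Subgroups of $\Gamma$

For a closed subgroup $\Sigma$, put $\Sigma^+=\Sigma\cap(\mathrm{SO}(3)\times\mathrm{SO}(3))$. Let $L$ and $R$ be its two projections, and put
$$K_L=\{a:(a,1)\in\Sigma\},\qquad K_R=\{b:(1,b)\in\Sigma\}.$$
By Goursat's lemma, $\Sigma^+$ is a fibre product over $L/K_L\simeq R/K_R$.

We use three standard facts about exceptional groups:

- they fix no nonzero element of $\mathbb H^1$ or $\mathbb H^2$;
- their closed normal subgroups are trivial, conjugate to $\mathrm D_2$, or exceptional;
- every continuous automorphism of $\mathcal T$, $\mathcal O$ or SO(3) is conjugation by a rotation.

**Lemma 3.2.** *Let $\sigma\in\Sigma\setminus\Sigma^+$. After conjugation, $\sigma=(c,1)s$ with $c\in L=R$.*

*Proof.* Conjugating $(a,b)s$ by $(1,b^{-1})$ gives $(ab,1)s$. If $\sigma=(c,1)s$, then $\sigma^2=(c,c)$ and $\sigma(a,b)\sigma^{-1}=(cbc^{-1},a)$. These identities give $c\in L\cap R$ and $L=R$. ∎

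We call $\Sigma$ *toroidal* if $L$ and $R$ are both planar. By Lemma 3.2, this means that $\Sigma$ is conjugate to a subgroup of $N$.

## 4. Non-toroidal classes

**Proposition 4.1.** *The classes for which exactly one of $L,R$ is exceptional are given by the last five rows of Table 1.*

*Proof.* Let $\Sigma=\Gamma_v$. Conjugating by $s$, we may assume that $L$ is exceptional. Lemma 3.2 gives $\Sigma=\Sigma^+$. An exceptional group is not a quotient of a planar one, so $K_L\ne1$.

If $K_L$ is exceptional, then $v$ is a nonzero element of $\mathbb H^{0,2}$. Such elements have the groups $\mathrm{SO}(3)\times\mathrm O(2)$ and $\mathrm{SO}(3)\times\mathrm D_2$. They occur in Cur and not in Sym.

Otherwise we may take $K_L=\mathrm D_2$ and $L\in\{\mathcal T,\mathcal O\}$. Then
$$v\in\big((\mathbb H^2)^{\mathrm D_2}\oplus\mathbb H^0\big)\otimes\mathbb H^2.$$
The first factor is the space of diagonal matrices, whose entries are permuted by $\mathcal O/\mathrm D_2$. So $v$ is a triple $(a_1,a_2,a_3)$ of elements of $\mathbb H^2$. It belongs to Sym when the sum is zero, and to Cur when the entries are equal.

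Equal entries would give $K_L=\mathrm{SO}(3)$. Since $L$ permutes the positions transitively, the entries are therefore distinct. The group $R$ is the stabilizer of the set $\{a_1,a_2,a_3\}$, and it acts transitively on this set.

Thus $R$ is finite cyclic or dihedral, and a generator $r$ of its rotations about $\mathbf k$ acts as a 3-cycle. View $a_1$ as a trigonometric polynomial. It is not constant, so there are two cases.

- If frequency 1 occurs, then $r^3=1$, and $R$ is $\mathrm Z_3$ or $\mathrm D_3$.
- Otherwise, after a rotation, $a_1=c_0+c_2\cos2x$ with $c_2\ne0$. Then $r^6=1$, and both $r_\pi$ and $\tau_1$ preserve the set. So $R=\mathrm D_6$.

Each of these groups $R$ determines the fibre product up to conjugation by $\mathcal O$.

To realize them in Sym, let $a_1,a_2,a_3$ be the images of
$$\cos2x+\varepsilon\cos(x+\theta)$$
under the powers of $r_{2\pi/3}$. For $\varepsilon=0$, and hence for small $\varepsilon$, the three matrices do not commute. An exceptional group permuting them would act with kernel conjugate to $\mathrm D_2$, which would force them to commute. So the stabilizer of the set is planar. It is $\mathrm D_6$ for $\varepsilon=0$. For $\varepsilon\ne0$ it is $\mathrm D_3$ if $\theta=0$, and $\mathrm Z_3$ if $\theta=\pi/4$.

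For the full symmetry group of this tensor, $L$ is exceptional, and $K_L$ contains $\mathrm D_2$ without being exceptional. Hence $K_L=\mathrm D_2$ and $\Sigma^+$ is the stated fibre product. Lemma 3.2 gives $\Sigma=\Sigma^+$. ∎

**Proposition 4.2.** *The classes for which $L$ and $R$ are both exceptional are given by the first seven rows of Table 1.*

*Proof.* The components of $v$ in $\mathbb H^{2,0}$ and $\mathbb H^{0,2}$ vanish. If $K_L$ or $K_R$ is exceptional, then $v$ is isotropic and $\Sigma=\Gamma$. Otherwise the two kernels are both trivial or both conjugate to $\mathrm D_2$. In either case, a conjugate of $\Sigma^+$ contains $\delta\mathcal T$. It therefore suffices to find the groups of the anisotropic tensors fixed by $\delta\mathcal T$.

Split $\mathbb H^2$ into the plane $P_2$ of diagonal matrices and the space $P_3$ of off-diagonal ones. Identify $\mathbb H^{k,k}$ with $\mathrm{End}(\mathbb H^k)$. By Schur's lemma, a tensor fixed by $\delta\mathcal T$ consists of:

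- multiplication by some $z\in\mathbb C$ on $P_2\simeq\mathbb C$;
- a real scalar $\beta$ on $P_3$;
- a real scalar on each copy of $\mathbb H^1$, collectively denoted by $b$.

Both $s$ and $(q,q)$ conjugate $z$ and preserve $\beta$ and $b$. Hence $t$ fixes the tensor, and $\Sigma=\Sigma^+\langle t\rangle$.

*Suppose that $(\beta,b)=0$ and $z\ne0$.* Both kernels equal $\mathrm D_2$, so $\Sigma^+\subset\mathcal O\times\mathcal O$. The group $\mathcal O$ acts on $P_2$ as the symmetry group of a triangle. Multiplication by $z$ commutes with its rotations, and permutes its mirrors exactly when $z^3\in\mathbb R$.

If $z^3\notin\mathbb R$, we obtain $\Sigma^+=\mathcal T\times_{\mathrm Z_3}\mathcal T$. If $z^3\in\mathbb R$, an element of $\mathcal T\times1$ makes $z$ real, and then $\Sigma^+=\mathcal O\times_{S_3}\mathcal O$.

*Suppose that $(\beta,b)\ne0$.* Since $\mathrm D_2$ fixes no nonzero element of $P_3$ or $\mathbb H^1$, both kernels are trivial. So $\Sigma^+$ is the graph of an isomorphism $\varphi:L\to R$ that is the identity on $\mathcal T$. If $L$ is $\mathcal T$, $\mathcal O$ or SO(3), then $\varphi$ is the identity.

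Exactly two icosahedral groups contain $\mathcal T$, and $q$ exchanges them. Since $\mathrm{Aut}(A_5)=S_5$, each automorphism of $A_4$ extends uniquely to $A_5$. So each choice of icosahedral $L$ and $R$ gives exactly one $\varphi$. If $L=R$, it is the identity. This is impossible: $\mathbb H^2$ is absolutely irreducible under $\mathcal I$, so $\delta\mathrm{SO}(3)$ would fix $v$. The two remaining choices give $\delta'\mathcal I$ and its conjugate by $(q,q)$.

For $b\ne0$ and $\beta=0$, the values $z=0,1,i$ realize $\delta\mathrm{SO}(3),\delta\mathcal O,\delta\mathcal T$ respectively. The group $A_5$ has only one irreducible representation of degree 5, so $\delta'\mathcal I$ fixes a nonzero element of $\mathbb H^{2,2}$. By the list just obtained, this element realizes $\delta'\mathcal I\langle t\rangle$.

All these examples lie in Sym. In Cur we have $z=\beta=0$, which leaves only the first two rows. ∎

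## 5. Toroidal classes

### 5.1. The slice at $N$

Let $e\in\mathbb H^2$ be a nonzero O(2)-invariant element. Both $e\otimes e\in\mathrm{Sym}$ and $e\otimes1+1\otimes e\in\mathrm{Cur}$ have symmetry group $N$. We use the first for Sym, and the second for Cur and Ela. The tangent space to the orbit consists of the frequencies $(\pm1,0),(0,\pm1)$ in the summand concerned.

Encode $(u,u')\in\mathbb H^{2,0}\oplus\mathbb H^{0,2}$ by $w=u(x)-u'(y)$. This discards only an $N$-invariant line. A slice vector then becomes a tuple of real trigonometric polynomials in $(x,y)$. With $B_k=\{-k,\dots,k\}^2$, the allowed frequencies are as follows.

| Space | $f$ | $g$ | $w$ |
|---|---|---|---|
| Ela | $B_2$ | $B_1$, two copies | $0,(\pm2,0),(0,\pm2)$ |
| Sym | $B_2\setminus\{(\pm1,0),(0,\pm1)\}$ | $B_1$, one copy | absent |
| Cur | absent | $B_1$, one copy | $0,(\pm2,0),(0,\pm2)$ |

The torus $T$ acts by translations. The elements $\rho,\iota,s,\kappa$ send $(x,y)$ to
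$$(x,-y),\qquad(-x,-y),\qquad(y,x),\qquad(-y,x).$$
The action on $f$ is by substitution. The action on $g$ is twisted by the sign character of $\Delta$ with kernel $\langle s,\iota\rangle$. The action on $w$ is twisted by the one with kernel $\langle\rho,\iota\rangle$. We write $g_0$ and $w_0$ for the constant terms.

By Lemma 3.1, the symmetry groups $\Sigma\subset N$ are exactly the stabilizers of these tuples. Let $\Lambda$ be the subgroup generated by the frequencies that occur. Then $\Sigma\cap T=\Lambda^\perp$, and the image $\Pi$ of $\Sigma$ in $\Delta$ preserves $\Lambda$.

**Lemma 5.1.** *Let $\Sigma$ be a toroidal symmetry group. Either every element of $\Sigma^+$ has square 1, or $\Sigma$ has a conjugate in $N$ with $\Lambda\not\supset2\mathbb Z^2$.*

*Proof.* Suppose that $\Lambda\supset2\mathbb Z^2$, so that every element of $\Sigma\cap T$ has square 1. The square of any element of $\Sigma^+$ lies in $T$. So, after conjugating by $s$ if necessary, an element with nontrivial square is $(r_{\pm\pi/2},b)$, where $b$ is a half-turn about a horizontal axis.

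Suppose that $R$ also has an element of order 4. Then $\Sigma$ contains some $(a,r_{\pi/2})$ with $a$ a horizontal half-turn. The squares of these two elements force all frequencies into $2\mathbb Z^2$. The first element negates the terms of frequency $(\pm2,0)$, and the second negates those of frequency $(0,\pm2)$. Hence $\Lambda\subset\Lambda_8$, a contradiction.

So $R$ has exponent 2, and $\Sigma=\Sigma^+$ by Lemma 3.2. Conjugate the second factor so that $R\subset\mathrm D_2$ and $b=r_\pi$. The group still lies in $N$, and its intersection with $T$ now contains an element of order 4. ∎

By Lemma A.1, the groups $\Lambda\not\supset2\mathbb Z^2$ are, up to $\Delta$, the ten of Table 2 together with $\mathbb Z(1,0)$ and $\mathbb Z(2,0)$.

### 5.2. The second family

**Proposition 5.2.** *For the ten lattices of Table 2, the stabilizers are, up to conjugation by $T$, exactly the groups $\Lambda^\perp\rtimes\Pi$ in that table.*

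*Proof.* We use two normalizations.

(a) Every element of $T\iota$ is conjugate to $\iota$ by $T$. The element $\iota$ fixes a tuple exactly when all its polynomials are even.

(b) Suppose that $\Lambda$ has a basis of frequencies occurring in $f$. A translation makes the corresponding Fourier coefficients positive. Let $h\pi\in\Sigma$, where $h\in T$ and $\pi\in\Delta$ permutes this basis up to sign. Positivity forces $h\in\Lambda^\perp$, so $\pi\in\Sigma$.

*Case $\Lambda=0$.* Only the constants matter. A nonzero $g_0$ restricts $\Pi$ to $\langle s,\iota\rangle$, and a nonzero $w_0$ restricts it to $\langle\rho,\iota\rangle$. This gives four groups, or two when $w$ is absent.

*Cases $\mathbb Z(2,2)$, $\mathbb Z(1,-2)$, $\Lambda_5$, $\Lambda_6$, $\Lambda_8$.* Up to sign, the nonzero vectors of $\Lambda\cap B_2$ form a basis of $\Lambda$, and they can occur only in $f$. By (b), the nonconstant part of the tuple is one cosine, or a sum of two cosines with amplitudes $a,b>0$. Thus $\Sigma=\Lambda^\perp\rtimes\Pi$ and $\iota\in\Pi$. The other elements of $\Pi$ are as follows.

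- For $\mathbb Z(1,-2)$ and $\Lambda_6$, the stabilizer of the lattice in $\Delta$ is $\langle\iota\rangle$.
- For $\mathbb Z(2,2)$, it is $\langle s,\iota\rangle$, and $s\in\Pi$ exactly when $w_0=0$.
- For $\Lambda_5$, it is $\langle\kappa\rangle$, and $\kappa\in\Pi$ exactly when $a=b$ and $g_0=w_0=0$.
- For $\Lambda_8$, we have $s\in\Pi$ exactly when $w_0=0$, and $\rho\in\Pi$ exactly when $a=b$ and $g_0=0$. The element $\kappa$ requires all these conditions.

*Cases $\mathbb Z(1,1)$ and $\Lambda_4'$.* Here $\Pi\subset\langle s,\iota\rangle$ and $w$ is constant. Put $X=x+y$ and $Y=x-y$, which can be translated independently. The tuple depends only on $X$, apart from one term of $f$ in the case $\Lambda_4'$. We normalize that term to a positive multiple of $\cos2Y$.

The coset $Ts$ meets $\Sigma$ exactly when $w_0=0$, and then $s\in\Sigma$. The coset $T\iota$ meets $\Sigma$ exactly when the functions of $X$ are even about a common point, which we then move to $X=0$. An element of $\Sigma$ in $Ts\iota$ forces both conditions. So $\Pi$ is $1$, $\langle s\rangle$, $\langle\iota\rangle$ or $\langle s,\iota\rangle$.

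In Ela, all four are obtained by taking $\cos X+c\sin2X$ as the $X$-dependent part of $f$ and varying $c$ and $w_0$. In Sym, $w_0=0$. In Cur, only $\mathbb Z(1,1)$ is possible, and the single polynomial $g$ is always even about some point.

*Case $\Lambda_3$.* The nonzero frequencies are, up to sign, among
$$(1,1),\quad(2,2),\quad(1,-2),\quad(2,-1),$$
and at least one of the last two occurs. Also $\Pi\subset\langle s,\iota\rangle$. If $\Pi\subset\langle\iota\rangle$, apply (a). Otherwise $w_0=0$, and the last two frequencies occur with equal amplitudes. They form a basis, so (b) applies, and $s$ fixes the normalized tuple.

This leaves the four listed groups. To realize them in Sym, take
$$f=a\cos(x-2y)+b\cos(2x-y)+c\sin(x+y),\qquad a,b>0.$$
Here $s\in\Pi$ exactly when $a=b$, and $\iota\in\Pi$ exactly when $c=0$.

*Case $\Lambda_4$.* The nonzero frequencies are, up to sign, among $(2,0),(1,2),(1,-2)$, and $\Pi\subset\langle\rho,\iota\rangle$. If $\Pi\subset\langle\iota\rangle$, apply (a). Otherwise the constant polynomials $g$ vanish, and the frequencies $(1,\pm2)$ occur with equal amplitudes. They form a basis, so (b) applies, and $\rho$ fixes the normalized tuple. The four resulting groups are realized in Sym by
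$$f=a\cos(x+2y)+b\cos(x-2y)+c\sin2x,\qquad a,b>0.$$

Finally, the frequencies allowed in Cur generate no lattice of Table 2 other than $0$ and $\mathbb Z(1,1)$. ∎

### 5.3. The third family

For $\Lambda=\mathbb Z(1,0)$ or $\mathbb Z(2,0)$, the identity component of $\Sigma$ is the circle $C=1\times\mathrm{SO}(2)$.

**Proposition 5.3.** *The classes with identity component conjugate to $C$ are given by Table 3.*

*Proof.* The normalizer of $C$ is $\mathrm{SO}(3)\times\mathrm O(2)$. The map $(a,b)\mapsto\epsilon(b)a$ identifies its quotient by $C$ with O(3). Up to trivial summands, $\mathrm{Ela}^C$ consists of two traceless symmetric matrices and two vectors, with the usual action of O(3). Each of $\mathrm{Sym}^C$ and $\mathrm{Cur}^C$ consists of one matrix and one vector. Thus $\Sigma=\widehat J$, where $J$ is a finite stabilizer of such data.

The matrices have common symmetry group $K\times\{\pm I\}$, where $K$ is conjugate to $1$, $\mathrm Z_2$, $\mathrm D_2$, O(2) or SO(3). All five occur for a pair [9, §5.2], and only the last three for a single matrix. If the vectors vanish, the finite possibilities are $C_i$, $C_{2h}$ and $D_{2h}$.

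If some vector is nonzero, then $J$ is conjugate to a subgroup of $C_{2v}$. Indeed:

- for finite $K$, it is a subgroup of $D_{2h}$ fixing a nonzero vector;
- for $K=\mathrm O(2)$, finiteness requires a vector off the axis, whose stabilizer is $C_s$ or $C_{2v}$;
- for $K=\mathrm{SO}(3)$, finiteness requires two independent vectors, which gives $C_s$.

Take one diagonal matrix with distinct eigenvalues and one vector with 3, 2, 1 or 0 nonzero coordinates. This realizes $C_1,C_s,C_{2v},D_{2h}$. The group $C_2$ is realized by two matrices with $K=\mathrm Z_2$ and a vector on the axis. It does not occur for one matrix and one vector, since the vector would be an eigenvector and $J$ would contain $C_{2v}$.

It remains to check that these data give no larger group in $\Gamma$. For Ela and Cur, add the term $1\otimes e$, which does not change $J$. In all three spaces, the resulting tensor is not fixed by $1\times\mathrm{SO}(3)$.

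The normalizer of $C$ in its symmetry group $\Sigma$ is $\widehat J$, so $C$ is a maximal torus of $\Sigma$. If the identity component of $\Sigma$ were larger than $C$, its Lie algebra would be simple of dimension 3. It would meet the ideal $0\oplus\mathfrak{so}(3)$, and hence equal it, which we have excluded. Thus $C$ is normal in $\Sigma$, and $\Sigma=\widehat J$. ∎

### 5.4. The fourth family

**Proposition 5.4.** *The classes for which every element of $\Sigma^+$ has square 1 are given by Table 4.*

*Proof.* Both projections are conjugate into $\mathrm D_2$. By Lemma 3.2, we may assume that $\Sigma\subset F=E\langle s\rangle$. The group $F$ is itself a symmetry group: take $f=\cos2x+\cos2y$ in Sym, and $w=\cos2x-\cos2y$ in Cur. So we may apply Lemma 3.1 at $F$.

Let $M=\mathbb H^{1,1}$ be the space of $3\times3$ matrices $B$, on which $s$ acts by transposition. Let $P=\mathbb H^{1,0}\oplus\mathbb H^{0,1}$ be the space of pairs $(u,u')$, whose entries $s$ exchanges. As a $\mathrm D_2$-module, $\mathbb H^2$ is the sum of $\mathbb H^1$ and a trivial plane. The tangent space to the orbit is isomorphic to $P$. Hence the slices are
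$$3M\oplus2P\oplus U\ \ (\mathrm{Ela}),\qquad2M\oplus P\oplus U\ \ (\mathrm{Sym}),\qquad M\oplus U\ \ (\mathrm{Cur}).$$
In each case $E$ acts trivially on $U$, and $s$ negates some nonzero vector of $U$.

Identify $E$ with its character group so that $B_{ij}$, $u_i$ and $u'_j$ transform by the characters $ij$, $i0$ and $0j$. All characters are available in Ela and Sym. In Cur, the nontrivial available characters are the $ij$ with $i,j\ne0$. A subgroup $A\subset E$ is the $E$-stabilizer of a slice vector exactly when its annihilator $A^\perp$ is generated by available characters.

*Subgroups of $E$.* By Goursat's lemma, there are ten up to conjugacy, those of Table 4. A suitable component in $U$ excludes every element of $Es$. Hence all ten occur in Ela and Sym.

For Cur, three fail:
$$\langle10,20\rangle^\perp=\langle01,02\rangle,\quad\langle10,01\rangle^\perp=\langle10,01\rangle,\quad\langle10,20,01\rangle^\perp=\langle01\rangle.$$
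The groups $1$ and $E$ occur. So do the remaining five, because
$$\langle11\rangle^\perp=\langle11,22,23\rangle,\quad\langle10\rangle^\perp=\langle11,12,13\rangle,\quad\langle11,22\rangle^\perp=\langle11,22\rangle,$$
$$\langle10,21\rangle^\perp=\langle12,13\rangle,\qquad\langle10,01,22\rangle^\perp=\langle11\rangle.$$

*Groups with an involution outside $E$.* By Lemma 3.2, we may take $\Sigma=A\langle s\rangle$ with $A\subset E$ stable under $s$. Up to a simultaneous permutation of the axes, $A$ is one of
$$1,\quad\langle11\rangle,\quad\langle11,22\rangle,\quad\langle11,23\rangle,\quad\langle10,01\rangle,\quad\langle10,01,22\rangle,\quad E.$$
Choose $B$ symmetric and $u=u'$, with nonzero entries exactly at the available characters in $A^\perp$. This realizes $A\langle s\rangle$ whenever those characters generate $A^\perp$. So all seven groups occur in Ela and Sym, and all except $\langle10,01,s\rangle$ occur in Cur.

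*Groups not contained in $E$, with no involution outside $E$.* By Lemma 3.2, we may assume that $\kappa\in\Sigma$. Then $11=\kappa^2\in\Sigma$. The square of $(a,b)\kappa$ is $(\tau_1ab,\tau_1ab)$, so $ab\ne\tau_1$ for every $(a,b)\in\Sigma^+$.

Suppose that $\Sigma^+\ne\langle11\rangle$. With $(a,b)$, the group $\Sigma^+$ contains its conjugate $(b,a)$ and their product $(ab,ab)$. It follows that $\Sigma^+\supset\langle11,22\rangle$. A fixed slice vector then has $u=u'=0$ and diagonal matrices $B$. Invariance under $\kappa$ forces $B_{22}=B_{33}=0$. Thus $10$ fixes the vector, contradicting $ab\ne\tau_1$.

Therefore $\Sigma=\langle\kappa\rangle$. In $M\oplus P$, its fixed vectors have the free entries $B_{11}$, $B_{23}=-B_{32}$ and $u_1=u'_1$, and no others. The corresponding characters generate $\langle11\rangle^\perp$, so this group occurs in Ela and Sym. In Cur the vector is also fixed by $23$, so the group does not occur. ∎

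## 6. Proof of Theorems I, II and III

Propositions 4.1 and 4.2 give all non-toroidal classes. By Lemmas 5.1 and A.1, Propositions 5.2, 5.3 and 5.4 give all toroidal ones. It remains to show that no class is listed twice.

The groups of Table 1 are the only non-toroidal ones. They are distinguished by $L$, $R$ and the two kernels.

Among toroidal groups, those of Table 3 are the only ones with identity component conjugate to $C$. A conjugation between two of them normalizes $C$, so it induces a conjugation in O(3). The seven groups $J$ are pairwise non-conjugate.

The groups of Table 4 are the only ones in which every element of $\Sigma^+$ has square 1. The orders of $\Sigma$ and $\Sigma^+$, with the unordered pair $\{|L|,|R|\}$, separate them except in two cases. First, $\langle\kappa\rangle$ is cyclic and $\langle11,s\rangle$ is not. Second, $\langle11,22,s\rangle$ is abelian and $\langle11,23,s\rangle$ is not.

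For Table 2, call $(a,b)$ *regular* if $a^2\ne1$ and $b^2\ne1$. Every regular element of $N$ lies in $T$, and the identity component of its centralizer is $T$. For $\Lambda\ne\Lambda_4$, the group $\Lambda^\perp$ contains a regular element. So a conjugation between two such groups lies in $N$, and preserves $(\Lambda,\Pi)$ up to $\Delta$. This separates them.

The four groups with $\Lambda=\Lambda_4$ contain no regular element. They are separated by $(|\Sigma|,|L|)$, which equals $(4,2)$, $(8,2)$, $(8,4)$ and $(16,4)$. Here $L$ is singled out as the projection of exponent 2.

Counting the entries of the four tables gives
$$\begin{aligned}
\mathrm{Ela}:&\quad12+30+7+18=67,\\
\mathrm{Sym}:&\quad10+21+4+18=53,\\
\mathrm{Cur}:&\quad4+6+4+13=27.
\end{aligned}$$
∎

## 7. Conclusion

The symmetry classes of elasticity tensors, quartic forms and Riemannian curvature tensors are now known in dimension four. Nine elasticity classes occur in neither Sym nor Cur, and arise only by intersecting the groups of the two components. Unlike the three-dimensional classes [3], the classes are not determined by their mirrors: the ten subgroups of $E$, for instance, contain no reflection.

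Two extensions are not treated here:

- tensors of higher order on $\mathbb R^4$, for which the trigonometric model has more frequencies;
- elasticity in dimension five and above, where the rotation group no longer splits into two factors.

## Appendix A. Lattices and elastic constants

### A.1. Lattices

**Lemma A.1.** *Let $\Lambda\subset\mathbb Z^2$ be generated by elements of $B_2$, with $\Lambda\not\supset2\mathbb Z^2$. Up to $\Delta$, it is $\mathbb Z(1,0)$, $\mathbb Z(2,0)$, or a lattice of Table 2.*

*Proof.* Ranks 0 and 1 are immediate, so assume rank 2.

Suppose that $\Lambda$ contains a vector in the $\Delta$-orbit of $(1,-2)$. We may assume that it contains $(1,-2)$ itself. The map $(m,n)\mapsto2m+n$ has kernel $\mathbb Z(1,-2)$ and absolute value at most 6 on $B_2$. Hence $\Lambda=\{2m+n\equiv0\bmod d\}$ for some $1\le d\le6$. For $d\le2$ this contains $2\mathbb Z^2$, which leaves $\Lambda_3,\dots,\Lambda_6$.

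Otherwise all generators lie on the axes or the diagonals. An axial generator and any independent generator span a lattice containing $2\mathbb Z^2$. So do $(1,1)$ and $(1,-1)$. This leaves $\Lambda_4'$ and $\Lambda_8$. ∎

### A.2. Elastic constants

For Table 1, the numbers of constants are read off from the parametrizations in Section 4, adding the two scalar summands.

For Table 2, frequency zero contributes 4, plus 2 if $\Pi\subset\langle s,\iota\rangle$, plus 1 if $\Pi\subset\langle\rho,\iota\rangle$. The frequencies of types $(1,1),(2,0),(1,2),(2,2)$ have multiplicities $\mu=3,2,1,1$ in Ela. Each $\Pi$-orbit of nonzero pairs $\pm\lambda$ in $\Lambda\cap B_2$ contributes $\mu$ if some element of $\Pi$ negates $\lambda$, and $2\mu$ otherwise.

For Table 3, the number is $3+2\dim(\mathbb H^2)^J+2\dim(\mathbb R^3)^J$.

For Table 4, the trivial character of $E$ has multiplicity 10 in Ela, and every other character has multiplicity 3. So $A\subset E$ has $7+3|A^\perp|$ constants. The group $A\langle s\rangle$ has $7+3\nu$, where $\nu$ is the number of $s$-orbits of nontrivial characters in $A^\perp$. For $\langle\kappa\rangle$, the three free entries found in Section 5.4 give $7+9=16$.
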